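\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue,linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\DR}{{\mathcal D}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of a Liouville theorem\\ for the critical $p$-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Liouville theorem of Farina, Mercuri and Willem for solutions of Morse index at most one, on the half-space and on $\R^N$, and of their bounds on the number of nodal domains. Testing the equation with a translate of the solution replaces boundary regularity, regularisation and the Pohozaev identity. The same test provides the second derivatives needed to identify the entire solutions. Apart from basic facts on Sobolev spaces, the only result we rely on is interior $C^1$ regularity.
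\tableofcontents
\end{abstract}

\section{Introduction}
Our notation is as follows, with $1<p<N$:
$$
\begin{array}{l}
p':=p/(p-1),\qquad p^*:=Np/(N-p),\qquad \|\cdot\|_q:=\|\cdot\|_{L^q(\R^N)},\\[2mm]
a(\xi):=|\xi|^{p-2}\xi,\qquad \Delta_pu:=\dv a(\nabla u),\\[2mm]
\DR^{1,p}(\R^N):=\{u\in L^{p^*}(\R^N):|\nabla u|\in L^p(\R^N)\},\\[2mm]
H:=\{x\in\R^N:x_N>0\},\qquad B_r:=\{x\in\R^N:|x|<r\}.
\end{array}
$$
If $\OO\subset\R^N$ is open, $\DR^{1,p}_0(\OO)$ is the closure of $C_c^\infty(\OO)$ in $\DR^{1,p}(\R^N)$. Its elements are thus defined on $\R^N$ and vanish outside $\OO$, and $\DR^{1,p}_0(\R^N)=\DR^{1,p}(\R^N)$. By a \emph{solution in $\OO$} of
\begin{equation}\label{eq}
-\Delta_pu=|u|^{p^*-2}u
\end{equation}
we mean a function $u\in\DR^{1,p}_0(\OO)$ which satisfies \eqref{eq} in $\DR'(\OO)$. By density,
\begin{equation}\label{weak}
\int a(\nabla u)\cdot\nabla\psi=\int|u|^{p^*-2}u\,\psi\qquad\text{for all }\psi\in\DR^{1,p}_0(\OO).
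\end{equation}
Integrals are over $\R^N$ unless a domain is shown. Let $S$ be the largest constant in Sobolev's inequality $S\|w\|_{p^*}^p\le\|\nabla w\|_p^p$. Its extremals \cite{T} provide the entire solutions
$$
U_{\lambda,x_0}(x):=\Bigg[\frac{\lambda^{\frac1{p-1}}N^{\frac1p}\big(\frac{N-p}{p-1}\big)^{\frac1{p'}}}{\lambda^{p'}+|x-x_0|^{p'}}\Bigg]^{\frac{N-p}p},\qquad\lambda>0,\ x_0\in\R^N.
$$

Solutions in $\R^N$ and in $H$ are the possible blow-up profiles of Palais-Smale sequences for critical problems on smooth bounded domains, see \cite{Struwe,MW}. Farina, Mercuri and Willem \cite{FMW} conjectured that the only solution in $H$ is zero. This is known for $p=2$ \cite{EL}, for nonnegative solutions \cite{MW}, and, by recent work of Mercuri \cite{M1,M2}, in the plane and under axial symmetry. The Liouville theorem of \cite{FMW} settles the case of Morse index at most one, and also classifies the entire solutions with such an index. The purpose of this note is to simplify its proof.

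\subsection{Main results}
The statements below are known, and our contribution lies in the proofs. A \emph{nodal domain} of a solution $u$ in $\OO$ is a connected component of $\{x\in\OO:u(x)\ne0\}$, and $\mathcal N_u$ denotes the set of nodal domains. We start with \cite[Theorem 1.1]{FMW}, from which we drop the smoothness of $\OO$.

\begin{theorem}\label{nodal}
Let $1<p<N$, let $\OO\subset\R^N$ be open and let $u$ be a solution in $\OO$. Then
\begin{itemize}
\item[$i)$] $\displaystyle\int_\omega|\nabla u|^p=\int_\omega|u|^{p^*}$ for each $\omega\in\mathcal N_u$;
\item[$ii)$] $\displaystyle\sharp\mathcal N_u\le S^{-N/p}\int_\OO|u|^{p^*}<\infty$.
\end{itemize}
\end{theorem}

\noindent The next proposition collects the two results on nonnegative solutions which \cite{FMW} takes from Mercuri and Willem \cite{MW} and from Sciunzi \cite{S}. They carry most of the difficulty, so we prove both.

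\begin{prop}\label{sign}
Let $2<p<N$.\\
1) The only nonnegative solution in $H$ is $0$.\\
2) A nonnegative solution in $\R^N$ is either $0$ or one of the functions $U_{\lambda,x_0}$.
\end{prop}

\noindent For $p>2$ a solution has a Morse index $i(u)$, defined in Section \ref{morsesec}. It controls the nodal domains as follows \cite[Theorem 1.4]{FMW}.

\begin{theorem}\label{morse}
Let $2<p<N$ and let $\OO\subset\R^N$ be open. Every solution $u$ in $\OO$ satisfies $\sharp\mathcal N_u\le i(u)$.
\end{theorem}

\noindent We can now state the Liouville theorem \cite[Theorem 1.5]{FMW}, which is our main object.

\begin{theorem}\label{main}
Let $2<p<N$.\\
1) A solution $u$ in $H$ satisfies $i(u)\le1$ if and only if $u\equiv0$.\\
2) If $u$ is a solution in $\R^N$ and $i(u)\le1$, then $u\equiv0$ or $u=\pm U_{\lambda,x_0}$ for some $\lambda>0$ and $x_0\in\R^N$.
\end{theorem}

\noindent We use Sobolev's inequality, the usual calculus of Sobolev functions, and the following theorem of DiBenedetto \cite{Di} and Tolksdorf \cite{To}, valid on any open set:
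\begin{equation}\label{reg}
u\in W^{1,p}_{\rm loc}(\OO)\cap L^\infty(\OO),\quad\Delta_pu\in L^\infty(\OO)\quad\Longrightarrow\quad u\in C^1(\OO).
\end{equation}
Everything else needed for these four statements is proved below.

\medskip
\noindent\emph{The half-space.} The proof in \cite{FMW} first shows that $\partial_Nu=0$ on $\partial H$. This takes regularity up to the boundary, uniform $C^{1,\alpha}$ estimates for regularised problems, and a local Pohozaev identity. The conclusion then comes from Hopf's lemma and \cite{MW}. The recent paper \cite{M1} also passes through the normal derivative. We use none of these steps. Testing \eqref{weak} with $u(\cdot-h)-u$ shows that $a(\nabla u)$ is a Sobolev field on all of $\R^N$, so its divergence cannot charge $\partial H$. Hence $u$ is an entire solution, and one comparison with the fundamental solution finishes the proof. This is a form of Nirenberg's method of difference quotients. The closest arguments we know are Savar\'e's use of one-sided translations and convexity for regularity in Lipschitz domains \cite{Sa}, and Ros-Oton and Serra's use of dilates of the solution as test functions in nonexistence proofs \cite{RS}.

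\medskip
\noindent\emph{The whole space.} The classification quoted in \cite{FMW} rests on sharp decay estimates \cite{V1,S}, moving planes \cite{S} and the uniqueness of radial solutions \cite{GV}. A shorter route is now known, based on an integral identity going back to Obata \cite{Ob} and to Serrin and Zou \cite{SZ}. See \cite{CFR,CMR,Ou,V2,SW,CG}, the brief deduction in \cite[Section 6]{ACG}, and \cite{Z,HSW} for the removal of the energy assumption. We follow this route. The identity \eqref{obata}, the accompanying matrix inequalities and the lower bound of Lemma \ref{barrier} belong to these works, and the idea of weighting the identity by a power $g^{-m}$ of the function $g$ in \eqref{g} is due to Ou \cite{Ou}.

Two parts of that route are costly. The first is the $W^{1,2}_{\rm loc}$ regularity of $a(\nabla u)$, which here comes from the translation estimate already used for $H$. The second is the cut-off error at infinity. It is handled by pointwise decay of $u$ and $\nabla u$ in \cite{CFR}, and by a Bochner-type gradient estimate in \cite{CMR} when $p>2$. In \cite{Ou,V2}, where the energy may be infinite but $p$ is restricted, it is handled by weighted growth estimates with $m$ close to $1/p'$. We take $m=(p-2)/p$. The integrand of the error is then bounded pointwise by a multiple of the energy density, and no further estimate is needed. For $p\le2$, a related argument with $m=0$ is given in \cite{Li}.

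\begin{remark}
Our proof of part 1) of Theorem \ref{main} also applies to every Lipschitz epigraph, see Remark \ref{epi}. It does not decide the conjecture for solutions of higher index.
\end{remark}

\section{The extension by zero is an entire solution}\label{extsec}
We first recall that solutions are bounded. This is classical, compare \cite{Tr,V1}. Since we allow arbitrary open sets, we include a proof by the level set method of \cite{LU}.

\begin{lemma}\label{bounded}
Let $1<p<N$. A solution $u$ in an open set $\OO$ belongs to $L^\infty(\R^N)\cap C^1(\OO)$.
\end{lemma}
\begin{proof}
By \eqref{reg} it suffices to show that $u$ is bounded. Suppose it is not. For $k>0$ put $w=(|u|-k)^+$, $A_k=\{|u|>k\}$ and $y(k)=\int w>0$. Then $y$ is locally Lipschitz, $y'(k)=-|A_k|$ for almost every $k$, and
\begin{equation}\label{tail}
k^{p^*-1}y(k)\le\int_{A_k}|u|^{p^*}\to0\qquad\text{as }k\to\infty.
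\end{equation}
Testing \eqref{weak} with $w\operatorname{sign}u$ gives $S\|w\|_{p^*}^p\le C\|w\|_{p^*}^{p^*}+Ck^{p^*-1}y$. As $\|w\|_{p^*}\to0$, it follows that $\|w\|_{p^*}^p\le Ck^{p^*-1}y$ for large $k$. Together with $y\le\|w\|_{p^*}|A_k|^{1-1/p^*}$, this yields
$$
y^{1-\delta}\le Ck^{p^*/p}(-y'),\qquad\delta:=\frac{p^*-p}{p(p^*-1)}.
$$
So $-(y^\delta)'\ge ck^{-p^*/p}$ with $c>0$. Integrating over $(k,\infty)$ we get $y(k)\ge c'k^{1-p^*}$ with $c'>0$, contrary to \eqref{tail}.
\end{proof}

\noindent The next lemma is the key step. It requires no assumption on the sign or the index.

\begin{lemma}\label{ext}
Let $2<p<N$ and let $u$ be a solution in $H$ or in $\R^N$. Then $u$ is a solution in $\R^N$, $u\in C^1(\R^N)$, and $a(\nabla u)\in W^{1,2}_{\rm loc}(\R^N;\R^N)$.
\end{lemma}
\begin{proof}
For $q>2$ and for vectors or scalars $\xi,\zeta$, consider the Taylor remainder
$$
R_q(\xi,\zeta):=\frac{|\zeta|^q}q-\frac{|\xi|^q}q-|\xi|^{q-2}\xi\cdot(\zeta-\xi).
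$$
It lies between $J|\zeta-\xi|^2$ and $(q-1)J|\zeta-\xi|^2$, where $J=\int_0^1(1-t)|\xi+t(\zeta-\xi)|^{q-2}\,dt$. The function $J$ is continuous, homogeneous of degree $q-2$, and positive for $(\xi,\zeta)\ne(0,0)$. Hence $R_q(\xi,\zeta)$ is comparable to $(|\xi|+|\zeta|)^{q-2}|\zeta-\xi|^2$. In particular,
\begin{equation}\label{flux}
|a(\zeta)-a(\xi)|\le(p-1)(|\xi|+|\zeta|)^{p-2}|\zeta-\xi|\le C(|\xi|+|\zeta|)^{\frac{p-2}2}R_p(\xi,\zeta)^{\frac12}.
\end{equation}

Let $h=te_j$ with $t>0$ and $1\le j\le N$, and set $u_h=u(\cdot-h)$. Since $H+h\subset H$, we may take $\psi=u_h-u$ in \eqref{weak}. Translations preserve $\|\nabla u\|_p$ and $\|u\|_{p^*}$, so the result can be written as
\begin{equation}\label{key}
\int R_p(\nabla u,\nabla u_h)=\int R_{p^*}(u,u_h).
\end{equation}
The exponent $r=p(p^*-2)/(p-2)$ exceeds $p^*$, so $u\in L^r(\R^N)$ by Lemma \ref{bounded}. We apply H\"older's inequality to the right side of \eqref{key} and use $\|u_h-u\|_p\le|h|\,\|\nabla u\|_p$. This gives
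\begin{equation}\label{quad}
\int R_p(\nabla u,\nabla u_h)\le C\|u\|_r^{p^*-2}\|u_h-u\|_p^2\le C|h|^2.
\end{equation}
Since $\frac1{p'}=\frac{p-2}{2p}+\frac12$, it follows from \eqref{flux}, \eqref{quad} and H\"older's inequality that
$$
\|a(\nabla u_h)-a(\nabla u)\|_{p'}\le C|h|.
$$
The difference quotients of $a(\nabla u)$ are thus bounded in $L^{p'}$, and $a(\nabla u)\in W^{1,p'}(\R^N;\R^N)$.

Consequently the distribution $\Delta_pu+|u|^{p^*-2}u$ is a locally integrable function on $\R^N$. It vanishes almost everywhere on both sides of $\partial H$, so it is zero, and $u$ is a solution in $\R^N$. By Lemma \ref{bounded}, $u\in C^1(\R^N)$. Now that $\nabla u$ is locally bounded, \eqref{flux} and \eqref{quad} bound the same difference quotients in $L^2_{\rm loc}$ as $t\to0$. This proves the last assertion.
\end{proof}

\begin{remark}\label{epi}
We used only two properties of $\OO=H$: its boundary is a null set, and $\OO+te\subset\OO$ for all $t>0$ and all $e$ in some basis of $\R^N$. Both hold for $\{x_N>\gamma(x_1,\dots,x_{N-1})\}$ if $\gamma$ is globally Lipschitz.
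\end{remark}

\section{Restrictions to nodal domains and proof of Theorem \ref{nodal}}
As in \cite{FMW}, we test the equation with the restriction of $u$ to a nodal domain. That such restrictions are admissible is a fact of a familiar kind, see \cite{MP} for $p=2$. A single truncation proves it, with no information on $u$ at $\partial\OO$ or at infinity.

\begin{lemma}\label{restrict}
Let $u\in\DR^{1,p}_0(\OO)\cap C^1(\OO)$ and let $\omega$ be a nodal domain of $u$. Then $u_\omega:=\one_\omega u$ belongs to $\DR^{1,p}_0(\OO)$, and $\nabla u_\omega=\one_\omega\nabla u$.
\end{lemma}
\begin{proof}
Say $u>0$ in $\omega$. Since $u=0$ on $\OO\cap\partial\omega$, the function $u_\omega$ is locally Lipschitz in $\OO$. Choose $\varphi_n\in C_c^\infty(\OO)$ converging to $u$ in $\DR^{1,p}(\R^N)$ and almost everywhere, and put
$$
z_n:=\big(u_\omega-|u-\varphi_n|\big)^+.
$$
Then $z_n=0$ wherever $\varphi_n=0$. So $z_n$ is Lipschitz with compact support in $\OO$, and $z_n\in\DR^{1,p}_0(\OO)$. Moreover $|z_n-u_\omega|\le|u-\varphi_n|$, and almost everywhere
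$$
\nabla z_n=\one_{\{z_n>0\}}\big(\nabla u-\nabla|u-\varphi_n|\big),\qquad\one_{\{z_n>0\}}\to\one_\omega.
$$
Hence $z_n\to u_\omega$ in $L^{p^*}$ and, by dominated convergence, $\nabla z_n\to\one_\omega\nabla u$ in $L^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nodal}]
By Lemmas \ref{bounded} and \ref{restrict} we may take $\psi=u_\omega$ in \eqref{weak}, which gives $i)$. Let $\mu>0$ be the common value of the two integrals. Sobolev's inequality for $u_\omega$ reads $S\mu^{p/p^*}\le\mu$, that is, $\int_\omega|u|^{p^*}\ge S^{N/p}$. Summing over $\omega$ gives $ii)$.
\end{proof}

\section{Nonnegative solutions and proof of Proposition \ref{sign}}
The following comparison is essentially \cite[Lemma 2.3]{SZ}. It does not need $u>0$ as a hypothesis, so it also does the work of the strong maximum principle.

\begin{lemma}\label{barrier}
If $u\ge0$ is a nontrivial solution in $\R^N$, then $u(x)\ge c\,(1+|x|)^{-\frac{N-p}{p-1}}$ on $\R^N$ for some $c>0$.
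\end{lemma}
\begin{proof}
Since $u$ is continuous, after a translation we have $u>\varepsilon>0$ on some $\overline{B_r}$. The function
$$
\Gamma(x):=\varepsilon\min\big\{1,(r/|x|)^{\frac{N-p}{p-1}}\big\}
$$
lies in $\DR^{1,p}(\R^N)$ and is $p$-harmonic outside $\overline{B_r}$. The function $\psi=(\Gamma-u)^+$ vanishes near $\overline{B_r}$, so it belongs to $\DR^{1,p}_0(\R^N\setminus\overline{B_r})$. Testing both equations with $\psi$, we get
$$
\int_{\{\Gamma>u\}}\big(a(\nabla\Gamma)-a(\nabla u)\big)\cdot(\nabla\Gamma-\nabla u)=-\int u^{p^*-1}\psi\le0.
$$
As $a$ is strictly monotone, $\nabla\psi=0$. Thus $\psi=0$ and $u\ge\Gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sign}]
1) By Lemma \ref{ext}, a nonnegative solution in $H$ is a solution in $\R^N$. It vanishes outside $H$, so it is trivial by Lemma \ref{barrier}.

\medskip\noindent
2) Let $u\ge0$ be a nontrivial solution in $\R^N$. It is of class $C^1$, and positive by Lemma \ref{barrier}.

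\smallskip\noindent
\emph{Step 1: change of unknown.} With $K=N^{1/p}\big(\frac{N-p}p\big)^{1/p'}$, define
\begin{equation}\label{g}
v:=Ku^{-\frac p{N-p}},\qquad V:=a(\nabla v),\qquad g:=\frac1v\Big(1+\frac{|V|^{p'}}{p'}\Big).
\end{equation}
Note that $|V|^{p'}=|\nabla v|^p$ and $\nabla v=|V|^{p'-2}V$. The field $a(\nabla u)$ is a constant multiple of $v^{-N/p'}V$. So, by Lemma \ref{ext}, $V$ and $g$ are continuous and belong to $W^{1,2}_{\rm loc}$. Equation \eqref{eq} becomes $\dv(v^{-N/p'}V)=Nv^{-1-N/p'}$, that is,
$$
\dv V=Ng.
$$
The function $v^{1-N}g=v^{-N}(1+|\nabla v|^p/p')$ is a linear combination of $u^{p^*}$ and $|\nabla u|^p$. From this and Lemma \ref{barrier},
\begin{equation}\label{growth}
v^{1-N}g\in L^1(\R^N),\qquad v(x)\le C(1+|x|)^{p'}.
\end{equation}
Write $DV=(\partial_jV_i)_{i,j}$ and let $E:=DV-gI$, so that $\tr E=0$. Our aim is to show that $E=0$. Differentiating $vg=1+|V|^{p'}/p'$ gives
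\begin{equation}\label{dg}
v\nabla g=E^{T}\nabla v.
\end{equation}

\noindent
\emph{Step 2: the integral identity.} For a compactly supported field $Y\in W^{1,2}$ we have $\int\tr(DV\,DY)=\int\dv V\,\dv Y$. Indeed, for smooth $Y$ one integrates by parts twice, and the general case follows by density. Using \eqref{dg}, we deduce
$$
\int\tr(E\,DY)=(N-1)\int g\dv Y=-(N-1)\int v^{-1}\nabla v\cdot EY.
$$
Take $Y=v^{1-N}\psi V$, where $\psi\in W^{1,2}$ is continuous with compact support. Since $\tr(E\,DV)=\tr(E^2)$,
$$
\tr(E\,DY)=v^{1-N}\big(\psi\tr(E^2)+\nabla\psi\cdot EV\big)-(N-1)v^{-1}\nabla v\cdot EY.
$$
Therefore
\begin{equation}\label{obata}
\int v^{1-N}\big(\psi\tr(E^2)+\nabla\psi\cdot EV\big)=0.
\end{equation}

\noindent
\emph{Step 3: $E$ is similar to a symmetric matrix.} The set $\{V=0\}$ is null, because $DV=0$ almost everywhere on it, whereas $\tr DV=Ng>0$. On its open complement $\nabla v=|V|^{p'-2}V$ belongs to $W^{1,2}_{\rm loc}$. There, let $\nu=\nabla v/|\nabla v|$, and let $B$ be the symmetric matrix which multiplies $\nu$ by $\sqrt{p-1}$ and is the identity on $\nu^\perp$. The chain rule gives $DV=|\nabla v|^{p-2}B^2D^2v$, so
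$$
M:=B^{-1}EB=|\nabla v|^{p-2}B\,D^2v\,B-gI
$$
is symmetric. Let $|M|$ be its Hilbert-Schmidt norm. We have $E\nu=BM\nu/\sqrt{p-1}$, the operator norm of $B$ is $\sqrt{p-1}$, and $\nu\cdot E^2\nu=|M\nu|^2$. With \eqref{dg} and \eqref{g}, this yields, almost everywhere,
\begin{equation}\label{alg}
\tr(E^2)=|M|^2,\qquad|EV|\le|M||V|,\qquad\nabla g\cdot EV=\frac{|\nabla v|^p}v|M\nu|^2\le p'g|M|^2.
\end{equation}

\noindent
\emph{Step 4: choice of the weight.} The exponent $m:=(p-2)/p>0$ satisfies
$$
1-mp'=\frac1{p-1},\qquad\frac2{p'}-m=1.
$$
For $R\ge1$ choose $\eta\in C_c^\infty(B_{2R})$ with $\eta\ge0$, $\eta=1$ on $B_R$ and $|\nabla\eta|\le2/R$. Let $\psi=\eta^2g^{-m}$. By \eqref{alg} and the first relation,
$$
\psi\tr(E^2)+\nabla\psi\cdot EV\ge g^{-m}\Big(\frac{\eta^2|M|^2}{p-1}-2\eta|\nabla\eta||M||V|\Big).
$$
So \eqref{obata} and the Cauchy-Schwarz inequality give
$$
\int\eta^2v^{1-N}g^{-m}|M|^2\le4(p-1)^2\int|\nabla\eta|^2v^{1-N}g^{-m}|V|^2.
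$$
By \eqref{g}, $|V|^2\le(p'vg)^{2/p'}$. The second relation and \eqref{growth} then show that $g^{-m}|V|^2\le Cv^{2/p'}g\le CR^2g$ on $B_{2R}$. Hence
$$
\int_{B_R}v^{1-N}g^{-m}|M|^2\le C\int_{\R^N\setminus B_R}v^{1-N}g,
$$
with $C$ independent of $R$. By \eqref{growth} the right side tends to $0$ as $R\to\infty$. Thus $M=0$ and $E=0$ almost everywhere.

By \eqref{dg}, $g$ is a positive constant. Then $DV=gI$ gives $V=g\,(x-x_0)$ for some $x_0\in\R^N$. Setting $\lambda=(p')^{1/p'}/g$, we read off from \eqref{g} that
$$
v=\frac1g\Big(1+\frac{g^{p'}|x-x_0|^{p'}}{p'}\Big)=\frac{\lambda^{p'}+|x-x_0|^{p'}}{(p')^{1/p'}\lambda^{1/(p-1)}}.
$$
Therefore $u=(K/v)^{(N-p)/p}=U_{\lambda,x_0}$.
\end{proof}

\section{Solutions of low Morse index}\label{morsesec}
\subsection{Negative directions and proof of Theorem \ref{morse}}
Let $2<p<N$ and let $u$ be a solution in $\OO$. The second variation of the energy at $u$ is
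$$
Q_u(\psi):=\int_\OO\Big(|\nabla u|^{p-2}|\nabla\psi|^2+(p-2)|\nabla u|^{p-4}(\nabla u\cdot\nabla\psi)^2-(p^*-1)|u|^{p^*-2}\psi^2\Big),
$$
where the middle term is $0$ at critical points of $u$. The Morse index $i(u)$ is the supremum of the dimensions of the subspaces of $C^1_c(\OO)$ on which $Q_u$ is negative definite. By H\"older's and Sobolev's inequalities, the symmetric bilinear form associated with $Q_u$ is continuous on $\DR^{1,p}_0(\OO)$.

\begin{proof}[Proof of Theorem \ref{morse}]
The computation is the one in \cite{FMW}. Let $\omega_1,\dots,\omega_k$ be distinct nodal domains. By Lemma \ref{restrict} and Theorem \ref{nodal} $i)$,
$$
Q_u\Big(\sum_{j=1}^kt_ju_{\omega_j}\Big)=-(p^*-p)\sum_{j=1}^kt_j^2\int_{\omega_j}|u|^{p^*}.
$$
This form in $t\in\R^k$ is negative definite. By continuity it stays so when each $u_{\omega_j}$ is replaced by a sufficiently close $\psi_j\in C_c^\infty(\OO)$. The $\psi_j$ are then linearly independent, and $i(u)\ge k$.
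\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proof}[Proof of Theorem \ref{main}]
If $u\equiv0$, then $Q_u=0$ and $i(u)=0$. Now let $u$ be a solution in $H$ or in $\R^N$ with $i(u)\le1$. By Theorem \ref{morse} it has at most one nodal domain, so $u$ or $-u$ is a nonnegative solution. Both conclusions follow from Proposition \ref{sign}.
\end{proof}

\end{document}
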